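\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vF}{\vec F}
\newcommand{\vn}{\vec n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kr}{K^{(r)}_{t,\dots,t}}
\DeclareMathOperator{\bx}{box}

\title{The order of magnitude of hypergraph Zarankiewicz numbers\\ of axis-parallel boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $r$ families of $n$ axis-parallel boxes in $\R^d$, where the boxes of the $j$-th family have positive length exactly in the directions $F_j\subseteq\{1,\dots,d\}$. How many edges can their intersection hypergraph have if it contains no $\Kr$? Chao, Dong, Liu, Shu, and Wang characterized the direction sets for which the answer is $\Theta(tn^{r-1})$ and asked for the order of magnitude in the other cases.

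We answer their question for all direction sets and all $n\ge t\ge2$. The order is $tn^{r-1}\bigl(\frac{\log(16n/t)}{\log\log(16n/t)}\bigr)^{\gamma}$, where $\gamma$ is an explicit integer depending on $F_1,\dots,F_r$. For two families of complementary boxes of dimensions $a\ge b\ge1$ in $\R^{a+b}$, it equals $a+\lfloor b/2\rfloor-1$. The main new tool is a hierarchical partition of an antichain in which every axis-parallel line meets few bounding boxes. It lets us eliminate two inequalities at the price of one logarithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

The problem of Zarankiewicz~\cite{Z} is to maximize the number of edges of a $K_{t,t}$-free bipartite graph with $n$ vertices on each side. K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} proved the bound $O_t(n^{2-1/t})$, and Erd\H{o}s~\cite{E} extended it to $r$-partite $r$-uniform hypergraphs without the complete subhypergraph $\Kr$. Much smaller bounds hold when the edges record intersections of geometric objects. For axis-parallel boxes the answer is $tn^{r-1}$ up to a polylogarithmic factor, and the problem is to find this factor.

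\paragraph{Zarankiewicz problems on axis-parallel boxes.}
We work in the setting of Chao, Dong, Liu, Shu, and Wang~\cite{CDLSW}. A \emph{box} in $\R^d$ is a product of $d$ closed bounded intervals, its \emph{sides}, which may be single points. Its \emph{direction set} consists of the $i\in[d]=\{1,\dots,d\}$ for which the $i$-th side has positive length. Fix $r\ge2$ and a \emph{direction vector} $\vF=(F_1,\dots,F_r)$ with $F_j\subseteq[d]$. An \emph{$\vF$-family} consists of multisets $\cB_1,\dots,\cB_r$ of boxes, where all boxes in $\cB_j$ have direction set $F_j$. The edges of its \emph{intersection hypergraph} are the tuples in $\cB_1\times\dots\times\cB_r$ with a common point. We write $z_d^{\vF}(n;t)$ for the largest number of edges of a $\Kr$-free hypergraph of this kind with $|\cB_1|=\dots=|\cB_r|=n$. Logarithms are binary, and we use the increasing function
\[
\Lambda(x)=\frac{\log(16x)}{\log\log(16x)}\qquad(x\ge1).
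\]

The first case to be studied was that of points and full-dimensional boxes, $\vF=(\varnothing,[d])$. After work of Basit et al.~\cite{BCSTT} and Tomon and Zakharov~\cite{TZ}, Chan and Har-Peled~\cite{CH} proved the bound $O(tn\Lambda(n)^{d-1})$ and observed that a construction of Chazelle~\cite{Ch} matches it; see also~\cite{T}. Chan, Keller, and Smorodinsky~\cite{CKS}, extending~\cite{KS}, obtained the same exponent $d-1$ for $r$ families of full-dimensional boxes.

For general $\vF$, Chao et al.~\cite{CDLSW} proved a dichotomy. They call $\vF$ \emph{$2$-coherent} if some $r-1$ of the sets $F_j$ have two common elements. If $\vF$ is not $2$-coherent, then $z_d^{\vF}(n;t)=\Theta_r(tn^{r-1})$. If it is, then at least one further factor $\log n/\log\log n$ appears. They left the following problem open~\cite[Question~5.1]{CDLSW}.
\begin{center}
\emph{What is the order of magnitude of $z_d^{\vF}(n;t)$ for $2$-coherent $\vF$?}
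\end{center}

We solve this problem. Let $c$ be the number of coordinates that belong to all of $F_1,\dots,F_r$. Let $a_j$ be the number of coordinates that are missing from $F_j$ and from no other $F_k$. Define
\[
\gamma(\vF)=\max\Bigl\{0,\ \max_{j\ne k}\Bigl(c+a_j+\Bigl\lfloor\frac{a_k}{2}\Bigr\rfloor-1\Bigr)\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $r\ge2$, let $\vF$ be a direction vector, and put $\gamma=\gamma(\vF)$. For all $n\ge t\ge2$,
\[
z_d^{\vF}(n;t)=\Theta_{r,\gamma}\bigl(t\,n^{r-1}\Lambda(n/t)^{\gamma}\bigr).
\]
\end{theorem}

We have $\gamma(\vF)=0$ exactly when $\vF$ is not $2$-coherent, so Theorem~\ref{thm:main} contains the dichotomy. For $t\le n^{1-\eps}$, the factor $\Lambda(n/t)$ may be replaced by $\log n/\log\log n$. For $t$ close to $n$ it may not, since $z_d^{\vF}(n;t)\le n^r$. The theorem also settles the two instances singled out in~\cite[Questions~5.2 and~5.3]{CDLSW}:
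\[
z_3^{(\{1\},\{2,3\})}(n;t)=\Theta\bigl(tn\Lambda(n/t)\bigr),\qquad
z_4^{(\{1,2\},\{3,4\})}(n;t)=\Theta\bigl(tn\Lambda(n/t)^2\bigr).
\]

The central case is that of two complementary direction sets of sizes $a\ge b\ge1$. Here the argument of Chan, Keller, and Smorodinsky for facet intersections~\cite[Section~2.1]{CKS} gives the upper bound $O(tn(\log n)^{a+b-2})$, while the point--box construction directly gives the exponent $a-1$. The truth is $a+\lfloor b/2\rfloor-1$. The lower bound comes from a simple simulation, in which two coordinates of one kind replace one coordinate of the other kind. Most of the paper is devoted to showing that nothing better is possible. Divide and conquer pays one logarithm for each inequality that it eliminates. We show that on a prescribed side of the graph one logarithm pays for two inequalities, and we then balance the two sides against each other over a bounded number of scales.

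\paragraph{Related Zarankiewicz problems.}
Bounds of the form $n^{r-1}(\log n)^{O(1)}$ hold for all semilinear hypergraphs~\cite{BCSTT} and in more general model-theoretic settings~\cite{GMMTY}. Chalermsook, Orgo, and Zarsav~\cite{COZ} studied bipartite graphs of Ferrers dimension $k$, that is, graphs defined by $k$ inequalities, and proved the bound $O(tn(\log n)^{k-3})$ for $k\ge3$. Theorem~\ref{thm:main} lowers this exponent for every $k\ge10$; see Corollary~\ref{cor:ferrers}.

\paragraph{Paper organization.}
Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:overview} sets up the terminology for the upper bound and describes four reductions, which are carried out in Section~\ref{sec:proof}. Section~\ref{sec:remarks} discusses Ferrers dimension. A routine sampling lemma is proved in Appendix~\ref{app:sample}.

\section{The lower bound construction}\label{sec:lower}

We start from the known construction for points and boxes.

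\begin{theorem}[Chazelle~\cite{Ch}; see {\cite[Appendix~B]{CH}}]\label{thm:chazelle}
For all $s,m\ge1$ there are $m$ points and $m$ boxes in $\R^s$ whose incidence graph is $K_{2,2}$-free and has $\Omega_s(m\Lambda(m)^{s-1})$ edges.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let all boxes contain the origin, except for $n-t+1$ boxes of $\cB_1$ that are placed far away. This gives $(t-1)n^{r-1}$ edges and settles the case $\gamma=0$.

Now let $\gamma\ge1$. After relabeling, $s=\gamma+1$ equals $c+a_1+\lfloor a_2/2\rfloor$. Apply Theorem~\ref{thm:chazelle} with $m=\lfloor n/(t-1)\rfloor$, repeat every point and every box $t-1$ times, and add isolated ones. We obtain $n$ points and $n$ boxes in $\R^s$ whose incidence graph $G$ is $K_{t,t}$-free and has $\Omega(tn\Lambda(n/t)^{\gamma})$ edges. After enlarging the boxes slightly, their sides have positive length and no endpoint of a side equals the corresponding coordinate of a point. Let all these objects lie in $(-W,W)^s$.

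We turn each point $p$ into a box of $\cB_1$, and each box $\prod_i[\ell_i,\ell_i']$ into a box of $\cB_2$. To each of $c+a_1$ indices $i\in[s]$ we assign its own coordinate from $F_2\cap\dots\cap F_r$. In this coordinate, the box of $\cB_2$ has side $[\ell_i,\ell_i']$, and the box of $\cB_1$ has side $\{p_i\}$ or a tiny interval around $p_i$, as $F_1$ requires. To each of the other $\lfloor a_2/2\rfloor$ indices $i$ we assign its own pair of coordinates that are missing only from $F_2$. In these two coordinates,
\[
\text{the box of $\cB_1$ has sides $[-W,p_i]$ and $[p_i,W]$,\quad the box of $\cB_2$ has sides $\{\ell_i\}$ and $\{\ell_i'\}$.}
\]
In both situations the sides meet if and only if $\ell_i\le p_i\le\ell_i'$.

Every side not yet specified, including all sides of the boxes in $\cB_3,\dots,\cB_r$, is $[-W,W]$ or $\{0\}$, as $\vF$ requires. In the assigned coordinates, the sides of $\cB_3,\dots,\cB_r$ are all $[-W,W]$. Hence a tuple is an edge exactly when its first two members are adjacent in $G$. The hypergraph is $\Kr$-free and has $e(G)n^{r-2}$ edges.
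\end{proof}

\section{The upper bound---outline and tools}\label{sec:overview}

As in~\cite{CDLSW}, we allow parts of different sizes $\vn=(n_1,\dots,n_r)$ and measure them by
\[
g_t(\vn)=t\sum_{j=1}^r\prod_{k\ne j}n_k .
\]

\begin{theorem}\label{thm:upper}
Let $\cH$ be the intersection hypergraph of an $\vF$-family with $|\cB_j|=n_j$. Put $\gamma=\gamma(\vF)$, and let $n\ge\max\{t,n_1,\dots,n_r\}$. If $\cH$ is $\Kr$-free, then $e(\cH)=O_{r,\gamma}\bigl(g_t(\vn)\Lambda(n/t)^\gamma\bigr)$.
\end{theorem}

If some $n_j$ is less than $t$, then $n_1\cdots n_r\le g_t(\vn)$. Also, for $j\ne k$, every monomial of $g_t$ contains $n_j$ or $n_k$. Therefore
\begin{equation}\label{eq:super}
\sum_p g_t(\vn^{(p)})\le g_t(\vn)
\end{equation}
whenever the vectors $\vn^{(p)}$ are entrywise at most $\vn$ and satisfy $\sum_pn_j^{(p)}\le n_j$ and $\sum_pn_k^{(p)}\le n_k$.

\paragraph{Inequalities and decompositions.}
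An \emph{inequality} between two vertex classes $A$ and $B$ is a condition $\varphi(u)<\psi(v)$ on pairs $(u,v)\in A\times B$, where $\varphi$ and $\psi$ are real functions. A condition in the opposite direction takes this form after a change of signs. A bipartite graph or an $r$-partite hypergraph is \emph{defined by} a list of inequalities, each between two of its parts, if its edges are exactly the tuples that satisfy all of them.

An \emph{$(a,b)$-graph} is the intersection graph of two families $A,B$ of boxes in $\R^{a+b}$ of the following kind. In $a$ coordinates, the \emph{$A$-coordinates}, the sides of $A$ are points and those of $B$ are intervals. In the other $b$ coordinates, the \emph{$B$-coordinates}, the roles are reversed. Thus every coordinate has a \emph{point side} and an \emph{interval side}. By enlarging the intervals slightly and perturbing, we can always make all points and endpoints in a coordinate distinct. Each coordinate then gives two inequalities.

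We need two known linear bounds. The first goes back to Fox and Pach~\cite{FP}.

\begin{theorem}[{\cite[Theorems~1 and~3]{COZ}}]\label{thm:linear}
Let $G$ be a $K_{t,t}$-free bipartite graph on $n$ vertices. If $G$ is a $(1,1)$-graph, or if $G$ is defined by at most three inequalities, then $e(G)=O(tn)$.
\end{theorem}

A \emph{decomposition} of a set of edges between $A$ and $B$ is a partition of it into \emph{pieces}. It has \emph{cost} $(x,y)$ if every vertex of $A$ is incident with $O(x)$ pieces and every vertex of $B$ with $O(y)$ pieces. Costs multiply when we decompose all pieces further.

A set $P$ of edges has \emph{width} at most $W$ in an inequality if there are $W$ real \emph{thresholds} such that, for each $uv\in P$, one of them lies strictly between $\varphi(u)$ and $\psi(v)$. The width is at most $|P|$. If it is $1$, we say that the inequality is \emph{resolved} on $P$. It then holds for all pairs $u\in A$, $v\in B$ of vertices incident with $P$.

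The next lemma is the usual range tree. The use of a large branching factor $q$ to gain factors of $\log\log n$ in Zarankiewicz problems is due to Chan and Har-Peled~\cite{CH}.

\begin{lemma}\label{lem:range}
Let $P$ have width at most $W$ in an inequality, let $q\ge2$ be an integer, and put $k=\lceil\log_q(W+1)\rceil$. Then $P$ has a decomposition of cost $(k,qk)$, and also one of cost $(qk,k)$, such that the inequality is resolved on every piece.
\end{lemma}

\begin{proof}
The thresholds cut the line into at most $W+1$ intervals. Number these in order by strings of $k$ digits in base $q$, and give each vertex the string of its value. Group the edges $uv$ by the shortest prefix of the string of $u$ that is not a prefix of the string of $v$. Given $u$, this prefix is determined by its length. Given $v$, it is determined by its length and its last digit. The inequality is resolved on each group. The second cost follows by symmetry.
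\end{proof}

\begin{lemma}\label{lem:crude}
A $\Kr$-free hypergraph that is defined by $\nu$ inequalities and has parts of sizes $n_1,\dots,n_r\le n$ has at most $(\log4n)^{\nu}g_t(\vn)$ edges.
\end{lemma}

\begin{proof}
If $\nu=0$, the hypergraph is complete and some part has fewer than $t$ vertices. Otherwise, apply the preceding construction with $q=2$ and $W\le n$ to the pairs satisfying one of the inequalities. There are at most $\log 4n$ prefix lengths, and the groups of a given length are vertex-disjoint. Now use induction on $\nu$ and~\eqref{eq:super}.
\end{proof}

We now describe the four reductions. Section~\ref{sec:proof} treats them in reverse order.

\paragraph{Reduction I.}
Call $\vF$ \emph{simple} if every coordinate is missing from exactly one $F_j$. Coordinates missing from two or more sets can be deleted by the slicing argument of~\cite{CDLSW}. In a coordinate missing from no set, some interval can be replaced by its left endpoint. This reduces Theorem~\ref{thm:upper} to simple vectors (Section~\ref{sec:general}).

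\paragraph{Reduction II.}
For a simple vector, we subdivide the vertex classes a bounded number of times. Apart from a negligible set of edges, this leaves subproblems in which two classes are much smaller than all others. Fixing a vertex in each large class then typically leaves a $K_{t,t}$-free $(a_j,a_k)$-graph (Section~\ref{sec:simple}).

\paragraph{Reduction III.}
In an $(a,b)$-graph, each coordinate can be replaced by a single inequality. The cost of doing so and the width of the remaining inequality depend on how close the points are to the endpoints of the intervals. We then shrink the pieces scale by scale, choosing at each scale which side is to have the smaller cost (Section~\ref{sec:graphs}).

\paragraph{Reduction IV.}
To pass from one scale to the next, we split the edges into few induced matchings. The endpoints of such a matching in $A$ form an antichain. We follow each edge down a hierarchical partition of this antichain until its endpoints are separated in two coordinates, and we eliminate both (Sections~\ref{sec:antichain} and~\ref{sec:dominance}).

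\section{The upper bound---proofs}\label{sec:proof}

\subsection{Antichains}\label{sec:antichain}

A finite set $X\subset\R^s$ is an \emph{antichain} if no two distinct points of $X$ satisfy $x\le x'$ in all coordinates. A \emph{hierarchy} on $X$ is a rooted tree whose nodes are nonempty subsets of $X$, such that the root is $X$, the leaves are singletons, and every other node is partitioned by its children. We write $\bx(Z)$ for the smallest box containing $Z$. The following result is in the spirit of partition trees~\cite{M}. Its constants depend only on $s$.

\begin{proposition}\label{prop:hierarchy}
Let $s\ge2$ and $h\ge\delta\ge\log^2h$, with $\delta$ sufficiently large in terms of $s$. Every antichain of at most $2^h$ points in $\R^s$ has a hierarchy of depth $O(h/\delta)$ such that every node has $2^{O(\delta)}$ children, and every axis-parallel line meets $\bx(Z)$ for only $2^{O(\delta)}$ nodes $Z$.
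\end{proposition}

We first show that an antichain can be coarsened to a few smaller antichains.

\begin{lemma}\label{lem:split}
Let $X\subset\R^s$ be an antichain and let $M\ge2$ be an integer. Then $X$ can be partitioned into at most $(2M+1)^s$ \emph{clusters} of size at most $\max\{1,|X|/M\}$, and the clusters can be sorted into $O(\log^sM)$ groups, so that the following holds. For each group there are nondecreasing functions $\pi_1,\dots,\pi_s\colon\R\to\Z$ such that the map $\pi(x)=(\pi_1(x_1),\dots,\pi_s(x_s))$ is constant on each cluster of the group and sends these clusters to distinct points forming an antichain.
\end{lemma}

\begin{proof}
On each axis, choose at most $M$ values such that each complementary open interval contains the coordinates of at most $|X|/M$ points. Call the chosen values and the open intervals \emph{slabs}, and number them $0,1,2,\dots$ in order. Recording slab numbers maps $X$ onto a set $Y\subseteq\{0,\dots,2M\}^s$.

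For $y,y'\in Y$ with $y\le y'$, let $\langle y,y'\rangle$ be the smallest product of dyadic intervals of integers that contains $y$ and $y'$. Call such a product \emph{spanned}. We allow $y=y'$, so every element of $Y$ lies in a spanned product. Assign each element of $Y$ to one inclusion-maximal spanned product containing it. A cluster consists of the points of $X$ whose images are assigned to the same product. There are at most $|Y|$ clusters.

To bound their sizes, let $x,x'\in X$ have images $y\le y'$. If $y_i=y_i'$ is an open slab for some $i$, then at most $|X|/M$ points are mapped into $\langle y,y'\rangle$. Otherwise $x\le x'$, and so $x=x'$. In this case $y=y'$ and all its slabs are single values, so only $x$ is mapped into $\langle y,y'\rangle$.

Group the clusters by the side lengths of their products. For a given group, let $\pi_i$ send a real number to the index of the dyadic interval of the $i$-th side length that contains its slab number. Suppose that $Q=\langle y,y'\rangle$ and $Q'=\langle z,z'\rangle$ are distinct maximal spanned products with the same side lengths, and that each side $Q_i$ equals $Q_i'$ or lies below it. We show that $y\le z'$ and $\langle y,z'\rangle\supseteq Q\cup Q'$. This contradicts maximality and completes the proof.

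If $Q_i$ lies below $Q'_i$, then $y_i<z_i'$, and any dyadic interval containing $y_i$ and $z_i'$ contains $Q_i\cup Q_i'$. If $Q_i=Q_i'$ is a singleton, then $y_i=z_i'$. If $Q_i=Q_i'$ is longer, then $y_i$ lies in its lower half and $z_i'$ in its upper half, by the minimality of $Q$ and $Q'$. Hence $y_i<z_i'$, and the smallest dyadic interval containing both is $Q_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hierarchy}]
We keep $\delta$ fixed and construct hierarchies recursively for all real $h\ge\delta/(4s)$. If $h\le\delta$, use the hierarchy of depth at most one.

If $h>\delta$, apply Lemma~\ref{lem:split} with $M=\lceil2^{h/(4s)}\rceil$. There are at most $2^{h/2}$ clusters, each of size at most $2^{h-h/(4s)}$. Subdivide every group according to the least $h_2\in\{h/2,h/2+1,\dots\}$ for which a cluster has at most $2^{h_2}$ points. This gives $h^{O(1)}$ subgroups. A subgroup with parameter $h_2$ has at most $2^{h_1}$ clusters, where
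\[
h_1+h_2=h+1,\qquad \frac{h}{4s}\le h_1,h_2\le\Bigl(1-\frac1{8s}\Bigr)h .
\]
For each subgroup, recursively build a hierarchy on its image under $\pi$, with parameter $h_1$. Regard its nodes as unions of clusters. At each of its leaves attach a hierarchy on the corresponding cluster, built with parameter $h_2$. Finally, make the roots for all subgroups the children of $X$.

The depth satisfies $T(h)\le1+T(h_1)+T(h_2)$ for one of these pairs $(h_1,h_2)$. By induction, $T(h)\le16s(h-1)/\delta-1$. Every node has at most $\max\{2^\delta,h^{O(1)}\}$ children.

Let $\kappa(h)$ be the largest number of bounding boxes of nodes that an axis-parallel line $\ell$ can meet. Fix a subgroup. Then $\pi(\ell)$ lies on an axis-parallel line, and $\pi(\bx(Z))\subseteq\bx(\pi(Z))$ for every $Z$. Thus $\ell$ meets at most $\kappa(h_1)$ bounding boxes of nodes that are unions of clusters. An axis-parallel line contains at most one point of an antichain, so $\ell$ meets the bounding box of at most one cluster. Therefore
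\[
\kappa(h)\le1+h^{O(1)}\max_{(h_1,h_2)}\bigl(\kappa(h_1)+\kappa(h_2)\bigr).
\]
The recursion has $O(\log h)$ levels and starts from $\kappa\le2^\delta+1$. Hence $\kappa(h)\le2^{\delta+O(\log^2h)}$.
\end{proof}

\subsection{From antichains to dominance relations}\label{sec:dominance}

In this subsection, every vertex has a position in $\R^s$, and $E$ is a set of edges $uv$, with $u\in A$ and $v\in B$, such that $u_i<v_i$ for all $i\in[s]$. For $I\subseteq[s]$, a set of edges is \emph{$I$-separated} if it has no two distinct edges $uv,u'v'$ with $u_i<v_i'$ for all $i\in I$. The endpoints in $A$ of an $I$-separated set project injectively onto an antichain in $\R^I$, since $u_i\le u_i'$ implies $u_i<v_i'$. In particular, an $I$-separated set has at most one edge when $|I|\le1$. Put
\[
f(s)=\max\{0,\lfloor s/2\rfloor-1\},\qquad f^*(s)=\max\{0,s-2\}.
\]

\begin{proposition}\label{prop:zoom}
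Let $s\ge0$ and $h\ge\delta\ge\log^2h$, with $\delta$ sufficiently large in terms of $s$, and put $K=h/\delta$. Suppose that $|E|\le2^h$ and that $E$ is a union of at most $2^\delta$ sets that are $[s]$-separated. Then some subset of $E$ with at least $|E|/4$ edges has a decomposition of cost $(K^{f(s)},K^{f^*(s)})$ into pieces of size $2^{O(\delta)}$. If $s\ge6$ is even, we can moreover arrange that one of the two exponents is smaller by $1/2$.
\end{proposition}

By symmetry, the same holds with the roles of $A$ and $B$ exchanged. We say that the version stated above \emph{favors} $A$.

\begin{proof}
If $s\le1$, then $|E|\le2^\delta$ and one piece suffices. Let $s\ge2$. In this proof, \emph{few} means $2^{O(\delta)}$.

Put $q=2^{\lceil\delta\rceil}$ and $\bar K=\lceil(h+1)/\delta\rceil\le3K$. Delete isolated vertices and replace coordinates by their ranks, so that they lie in $\{0,\dots,q^{\bar K}-1\}$. The \emph{$q$-adic intervals of depth $g$}, for $0\le g\le\bar K$, partition this range into $q^g$ equal blocks. A \emph{cell} is a product of $q$-adic intervals, and its \emph{shape} is the vector of their depths. There are few shapes. If $Q$ is a box and $u\in Q$, let $Q[u]$ be the largest cell with $u\in Q[u]\subseteq Q$. For a fixed $Q$ there are few such cells, because an interval has $O(q\bar K)$ maximal $q$-adic subintervals.

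\medskip\noindent\textbf{Step 1: eliminating two coordinates.}
A \emph{task} is a triple $(P,D,I)$, where $P\subseteq E$ is a union of few $I$-separated sets and $D$ is a cell containing both endpoints of every edge of $P$. We start with the task consisting of $E$, the whole space, and $[s]$. One \emph{round} splits a task with $|I|\ge2$ as follows.

Partition the vertices of $A$ incident with $P$ into few sets that project injectively onto antichains in $\R^I$. Choose a hierarchy on each antichain by Proposition~\ref{prop:hierarchy}. For such a vertex $u$, with projection $u_I$, let $Z_1(u)\supseteq\dots\supseteq Z_T(u)=\{u_I\}$ be its branch, where $T=O(K)$. Let $Q_0(u)$ be the projection of $D$ to $\R^I$, and let $Q_p(u)=\bx(Z_p(u))[u_I]$ for $1\le p\le T$. These cells are nested.

Consider an edge $uv\in P$. The point $v_I$ lies in $Q_0(u)$, and it lies outside $Q_T(u)=\{u_I\}$ in every coordinate. Let $p<T$ be the largest index for which $v_I$ lies outside $Q_p(u)$ in at most one coordinate. We can choose distinct $i,j\in I$ such that $v_I$ lies inside $Q_p(u)$ in all coordinates other than $i$, and outside $Q_{p+1}(u)$ in both coordinates $i$ and $j$. Let $D'$ be obtained from $D$ by replacing its sides in $I\setminus\{i\}$ by those of $Q_p(u)$. Then $u,v\in D'$.

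Group the edges by $(i,j,D')$. We claim that each group $P'$ gives a task $(P',D',I\setminus\{i,j\})$. The cells $Q_p(u)$ arising from $P'$ agree in all coordinates other than $i$. So a single line in direction $i$ meets all of them. If $p\ge1$, this leaves few possibilities for the node $Z_p(u)$, and hence for its child $Z_{p+1}(u)$. If $p=0$, then $Z_{p+1}(u)$ is one of few roots. Thus there are few possibilities for $Q_{p+1}(u)$.

Refine the $I$-separated sets within $P'$ according to this cell. If $uv$ and $u'v'$ have the same cell, then $u$ lies in it, while $v'$ lies above it in coordinates $i$ and $j$. So $u_i<v_i'$ and $u_j<v_j'$. The refined sets are therefore $(I\setminus\{i,j\})$-separated, as claimed.

We record two features of a round. First, the edges of a task at a given $u\in A$ go to only $O(K)$ new tasks, since these are determined by $(p,i,j)$. Second, the $i$-th side of the cell is not changed in this round or in any later round.

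\medskip\noindent\textbf{Step 2: discarding heavy cells.}
After $\lfloor s/2\rfloor$ rounds we have $|I|\le1$, so every task has few edges. A final task is determined by its cell together with the shapes and indices occurring in its history. Hence there is $W=2^{O(\delta)}$ such that each cell is the final cell of at most $W$ edges.

Let $S$ be the number of shapes. Call a cell \emph{light} if it contains both endpoints of at most $2WS$ edges of $E$. Cells of the same shape are disjoint, so at most $|E|/(2W)$ cells are not light. Discard the edges whose final cell is not light. At least half of $E$ remains.

\medskip\noindent\textbf{Step 3: merging.}
We enlarge the final cell of each remaining edge $uv$ twice. First, in the last round, replace $p$ by the least index for which the cell $D'$ is light, keeping $i$ fixed. The enlarged cell depends only on $u$, on $i$, and on the task before the last round. There are $f(s)$ earlier rounds, so each $u\in A$ now has $O(K^{f(s)})$ cells.

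Let $i_1$ be the index $i$ chosen for the edge in the first round. The $i_1$-th side of its cell is still the whole range. Let $k$ be the first coordinate different from $i_1$, and enlarge the $k$-th side as far as possible subject to the cell being light. The pieces of our decomposition consist of the edges with the same resulting cell. These cells are light, so the pieces have few edges.

Each $u\in A$ is still incident with $O(K^{f(s)})$ pieces. For $v\in B$, a resulting cell containing $v$ is determined by $i_1$, $k$, and the depths of the other $s-2$ sides, because its $k$-th side is the largest one that keeps it light. So $v$ is incident with $O(K^{s-2})$ pieces.

\medskip\noindent\textbf{Step 4: the additional saving.}
Let $s\ge6$ be even and put $R=\lceil\sqrt K\rceil$. We insert one step after the first round. Let $(P,D,I)$ be a task at that time. For $l\in I$, round the depth of the $l$-th side of $D$ up to a multiple $\bar g_l$ of $R$. For an edge $uv\in P$, let $\tau_l$ be the largest depth at which $u_l$ and $v_l$ lie in a common $q$-adic interval.

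The edge has \emph{type 1} if $\tau_l\ge\bar g_l$ for all $l\in I$. In this case, replace $D$ by its subcell containing $u$ and $v$ that has depth $\bar g_l$ in every coordinate $l\in I$. This subcell is determined by $u$. Let $i_2$ be the index $i$ of the second round. The depth of the $i_2$-th side remains a multiple of $R$. In Step 3, choose $k\notin\{i_1,i_2\}$. The cost on $B$ drops to $K^{s-2}/R$, and the cost on $A$ is unchanged.

Otherwise the edge has \emph{type 2}, and we choose $l\in I$ with $\tau_l<\bar g_l$. Replace the $l$-th side of $D$ by the interval of depth $\tau_l$ containing $u_l$ and $v_l$, and delete $l$ from $I$. Given $u$, there are $O(R)$ possible outcomes. Each outcome is a task, as we see by refining the separated sets according to which of the $q$ intervals of the next depth contains $u_l$. Now $|I|=s-3$, so there are only $s/2-1$ rounds in total. The cost on $A$ drops to $RK^{s/2-2}=O(K^{f(s)-1/2})$, and the cost on $B$ is unchanged.

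After Step 2, we keep only the more numerous type.
\end{proof}

\subsection{From dominance relations to $(a,b)$-graphs}\label{sec:graphs}

\begin{proposition}\label{prop:graphs}
Let $a\ge b\ge1$ and $\gamma=a+\lfloor b/2\rfloor-1$. If $2\le t\le\log^2n$, then every $K_{t,t}$-free $(a,b)$-graph $G$ with at most $n$ vertices has $O_{a,b}(tn\Lambda(n)^\gamma)$ edges.
\end{proposition}

Put $d=a+b$. We may assume that $n$ is large. We first bound the degrees. By Lemma~\ref{lem:crude}, $e(G)\le\Delta n$, where $\Delta=t\lceil\log4n\rceil^{2d}$. For each $v\in B$ of degree greater than $\Delta$, cut its interval in one $A$-coordinate into $\lceil\deg(v)/\Delta\rceil$ subintervals that share out its neighbors, at most $\Delta$ each. Replace $v$ by the resulting boxes. Their neighborhoods are disjoint, so no $K_{t,t}$ is created. Then do the same for $A$, using a $B$-coordinate. The number of edges is unchanged. So from now on, $G$ has at most $3n$ vertices and maximum degree at most $\Delta$. Set
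\[
N=\lceil\log6n\rceil,\qquad h_*=\lceil\log N\rceil,\qquad L=N/h_* .
\]
Then $L=\Theta(\Lambda(n))$ and $N=L^{1+o(1)}$. Since $\Delta=N^{O(1)}$, greedy coloring partitions $E(G)$ into $N^{O(1)}$ induced matchings.

In each coordinate, label the points and endpoints in order by distinct binary strings of length $N$. An edge gives a point $\xi$ and an interval with endpoints $\xi^-<\xi<\xi^+$. Let $\lambda$ be the length of the longest common prefix of $\xi^-$ and $\xi^+$. One of these endpoints, the \emph{far} one, shares exactly $\lambda$ initial digits with $\xi$. The \emph{near} one shares $\tau>\lambda$ initial digits with $\xi$. We call $\tau-\lambda$ the \emph{gap} of the edge in this coordinate. It is less than $N$.

\begin{lemma}\label{lem:gap}
Let $1\le h\le H\le N$ be integers, and let $P$ be a set of edges whose gaps in a given coordinate are at most $H$.
\begin{enumerate}
\item[(i)] $P$ has a decomposition of cost $N/h$ on the point side and $H/h$ on the interval side, such that both inequalities of the coordinate have width at most $2^h$ on each piece. If all gaps are at least $h$, then one of the two is resolved on each piece.
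\item[(ii)] If all gaps are at least $h$, then $P$ also has a decomposition of cost $N/h$ on the point side and $1$ on the interval side, such that on each piece one inequality is resolved and the other has width at most $2^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each edge we choose a multiple $m$ of $h$ with $0\le m\le\tau$. We group the edges by the prefix of $\xi$ of length $m$ and by whether the near endpoint is $\xi^-$ or $\xi^+$. The cost on the point side is $N/h$. The chosen prefix is also a prefix of the near endpoint, so the cost on the interval side is the number of values of $m$ that can occur for one interval.

If $m>\lambda$ for all edges of a piece, then the far endpoints do not have the chosen prefix, so their inequality is resolved. If $\tau<m+k$ for all edges of a piece, then both endpoints differ from $\xi$ within the first $m+k$ digits, so both widths are at most $2^k$.

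For (i), let $m$ be the largest multiple of $h$ that is at most $\tau$. Then $\tau<m+h$ and $\lambda-h<m\le\lambda+H$. Moreover, $m>\lambda$ if the gap is at least $h$. For (ii), let $m$ be the least multiple of $h$ greater than $\lambda$. It is determined by the interval and satisfies $m\le\tau<m+H$.
\end{proof}

To \emph{remove} a coordinate means to apply part (i) with $h=h_*$. This costs $L$ on the point side and $H/h_*\le L$ on the interval side, and it leaves both widths at most $2N$. Such widths are harmless, by the next lemma.

\begin{lemma}\label{lem:finish}
Fix $\eps>0$. Let $P\subseteq E(G)$ have a decomposition of cost $(x,y)$. Suppose that on each piece all inequalities have width $N^{O(1)}$, except possibly three inequalities, or except possibly the four inequalities of one $A$-coordinate and one $B$-coordinate. Then
\[
|P|=O\bigl(tn\min\{x+L^\eps y,\ L^\eps x+y\}\bigr).
\]
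\end{lemma}

\begin{proof}
Resolve all nonexceptional inequalities by Lemma~\ref{lem:range} with $q=\lceil L^{\eps/(2d)}\rceil$. Here $k=O(1)$, so the additional cost is $(1,L^\eps)$ or $(L^\eps,1)$, as we choose. The subgraph of $G$ induced by the vertices of a new piece is defined by the exceptional inequalities alone. Apply Theorem~\ref{thm:linear} to it and sum over the pieces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphs} for $b=1$]
Here $\gamma=a-1$. By Theorem~\ref{thm:linear} we may assume that $a\ge2$. Sort the edges according to whether the gap in each $A$-coordinate is less than $N^{0.9}$, and whether the gap in the $B$-coordinate is less than $N^{0.5}$. We bound each of the $2^d$ classes by Lemma~\ref{lem:finish} with $\eps=0.05$.

Suppose that some $A$-coordinate has gaps less than $N^{0.9}$. Remove $a-1$ of the $A$-coordinates, including this one. The cost is $(L^{a-1},L^{a-2}N^{0.9})$, and one coordinate of each kind remains. So the class has $O(tnL^{a-1})$ edges.

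Otherwise, apply Lemma~\ref{lem:gap}(ii) with $h=\lceil N^{0.9}\rceil$ and $H=N$ to two $A$-coordinates, and remove the other $a-2$. The cost is $(L^{a-2}N^{0.2},L^{a-2})$. If the gaps in the $B$-coordinate are at least $N^{0.5}$, apply Lemma~\ref{lem:gap}(ii) to it with $h=\lceil N^{0.5}\rceil$. Three inequalities remain, and the total cost is $(L^{a-2}N^{0.2},L^{a-2}N^{0.5})$. If these gaps are less than $N^{0.5}$, remove the $B$-coordinate. Two inequalities remain, and the total cost is $(L^{a-2}N^{0.7},L^{a-1})$. In both cases the class has $O(tnL^{a-1})$ edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphs} for $b\ge2$]
Now $\gamma\ge a\ge b$. Put $\eta=1/(2d)$, and let $\eps>0$ be sufficiently small in terms of $d$. Constants in terms $O(\eps)$ depend only on $d$. Other constants may depend on $\eps$.

Choose integers $N=h_0\ge h_1\ge\dots\ge h_M=h_*$, with $M=O(1)$, such that
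\[
h_j\ge\log^2h_{j-1}\qquad\text{and}\qquad h_{j-1}/h_j=L^{w_j}\ \text{ with } w_j\le\eps\qquad(j\in[M]).
\]
For example, take $M=\lceil2/\eps\rceil+1$, $h_j=\lceil N^{1-j/(M-1)}\rceil$ for $j\le M-2$, and $h_{M-1}=\lceil\log^2N\rceil$. Note that $\sum_jw_j=1$. Put $h_{M+1}=0$.

After passing to a constant fraction of the edges, for each coordinate $i$ there is $k_i\in[M+1]$ such that all gaps in this coordinate lie in $[h_{k_i},h_{k_i-1})$. Call coordinate $i$ \emph{active} at \emph{level} $j\in[M]$ if $k_i<j$. Let $a_j'$ and $b_j'$ be the numbers of active $A$- and $B$-coordinates at level $j$, and put $s_j=a_j'+b_j'$.

\medskip\noindent\textbf{The procedure.}
As a preparation, apply Lemma~\ref{lem:gap}(i) to every coordinate $i$, with $h=h_{\min\{k_i,M\}}$ and $H=h_{k_i-1}$. On the point side, this costs the product of $L^{w_j}$ over the levels $j$ at which $i$ is not active. On the interval side it costs at most $L^\eps$. Afterwards the following holds for every $j\in[M]$:
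\begin{equation}\label{eq:widths}
\parbox{0.8\textwidth}{on each piece, all inequalities have width at most $2^{h_j}$, except for one inequality from each coordinate that is active at level $j$.}
\end{equation}

We then go through the levels $j=1,\dots,M$. Before level $j$, every piece has $2^{O(h_{j-1})}$ edges. This is true for $j=1$. Use the $s_j$ exceptional inequalities of a piece to give its vertices positions in $\R^{s_j}$. Split its edges according to their induced matching and according to a threshold in each of the other inequalities. By~\eqref{eq:widths}, this gives $2^{O(h_j)}$ sets. Each is $[s_j]$-separated, since two edges $uv,u'v'$ violating this would make $uv'$ an edge of $G$.

So we may apply Proposition~\ref{prop:zoom} to every piece, with $h=Ch_{j-1}$ and $\delta=Ch_j$ for a large constant $C$. Then $K=L^{w_j}$. We favor the same side in all pieces. If $s_j\ge6$ is even, we discard at most half of the remaining edges, so that the saving of $1/2$ occurs on the same side in all pieces. The new pieces have $2^{O(h_j)}$ edges.

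After level $M$, a constant fraction of $E(G)$ is decomposed into pieces with $N^{O(1)}$ edges, and Lemma~\ref{lem:finish} applies. Distributing the cost of the preparation over the levels, we can write the total cost as
\[
\bigl(L^{\sum_jw_jx_j+O(\eps)},\ L^{\sum_jw_jy_j+O(\eps)}\bigr),\qquad 0\le x_j,y_j\le d .
\]
To describe $x_j$ and $y_j$, put
\[
\alpha_j=a-a_j'+f(s_j),\qquad\beta_j=b-b_j'+f(s_j),\qquad\sigma_j=d-s_j+f(s_j)+f^*(s_j).
\]
If we favor $A$ at level $j$, then $x_j\le\alpha_j$ and $y_j\le\sigma_j-\alpha_j$. If we favor $B$, then $y_j\le\beta_j$ and $x_j\le\sigma_j-\beta_j$. If $s_j\ge6$ is even, then $x_j+y_j\le\sigma_j-1/2$ in both cases.

\begin{claim}\label{cl:exponents}
For all values $0\le a_j'\le a$ and $0\le b_j'\le b$, we have $\alpha_j,\beta_j\le\gamma$ and $\sigma_j\le2\gamma$. If $\sigma_j=2\gamma$, then either $s_j=0$ and $\alpha_j=\beta_j=\gamma$, or $s_j\ge6$ is even and $\alpha_j,\beta_j\le\gamma-1$.
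\end{claim}

\begin{proof}
If $s_j\le1$, then $\alpha_j\le a\le\gamma$, $\beta_j\le b\le\gamma$, and $\sigma_j=\alpha_j+\beta_j=d-s_j$. The assertions follow. If $s_j\ge2$, then $\alpha_j=a-1+\lfloor(b_j'-a_j')/2\rfloor\le\gamma$. Similarly, $\beta_j\le b-1+\lfloor a/2\rfloor\le\gamma$. Moreover,
\[
2\gamma-\sigma_j=\bigl(a-\lfloor s_j/2\rfloor\bigr)+\bigl(1+2\lfloor b/2\rfloor-b\bigr)\ge0 .
\]
Equality requires that $b$ is odd and $s_j=2a$. Then $a=b\ge3$ and $\alpha_j=\beta_j=a-1\le\gamma-1$.
\end{proof}

It remains to choose the favored sides. Let $w=\sum_{j:\,s_j=0}w_j$.

\medskip\noindent\textbf{Case 1: $w\ge1-\eta$.}
Here we do not need the procedure. The sequence $s_j$ is nondecreasing. If $j$ is the last level with $s_j=0$, then all gaps are less than $h_{j-1}\le h_*L^{\eta+\eps}$. Remove all coordinates except one of each kind. The cost on each side is at most $L^{a-1+d(\eta+\eps)}$. Lemma~\ref{lem:finish} gives $e(G)=O(tnL^{a-1/2+O(\eps)})=O(tnL^\gamma)$.

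\medskip\noindent\textbf{Case 2: $w<1-\eta$ and $\sum_jw_j(\gamma-\alpha_j)\le\eta/4$.}
We favor $A$ at every level. To avoid the loss of $L^{O(\eps)}$ on $A$, we modify the preparation. For each $B$-coordinate with $k_i\le M$, use part (ii) of Lemma~\ref{lem:gap} instead of part (i), and declare the coordinate active at level $k_i$ as well. Property~\eqref{eq:widths} still holds. Now every $B$-coordinate costs only a constant on $A$. Claim~\ref{cl:exponents} holds for all values of $b_j'$, so the total cost on $A$ is at most $L^\gamma$.

The modification affects at most $b$ levels, so it changes the exponent on $B$ by $O(\eps)$. For the original values, Claim~\ref{cl:exponents} gives
\[
\sigma_j\le2\gamma-1+\mathbf 1_{s_j=0}+(\gamma-\alpha_j).
\]
Hence the exponent on $B$ is at most
\[
\sum_jw_j(\sigma_j-\alpha_j)+O(\eps)\le\gamma-1+w+2\sum_jw_j(\gamma-\alpha_j)+O(\eps)\le\gamma-\frac\eta2+O(\eps).
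\]
Lemma~\ref{lem:finish} gives $e(G)=O(tnL^\gamma)$.

\medskip\noindent\textbf{Case 3: $w<1-\eta$ and $\sum_jw_j(\gamma-\beta_j)\le\eta/4$.}
Argue as in Case 2 with $A$ and $B$ exchanged.

\medskip\noindent\textbf{Case 4: both $\sum_jw_j(\gamma-\alpha_j)$ and $\sum_jw_j(\gamma-\beta_j)$ exceed $\eta/4$.}
Let $X_j=\sum_{l\le j}w_lx_l$ and $Y_j=\sum_{l\le j}w_ly_l$. At level $j$, favor $A$ if $X_{j-1}\ge Y_{j-1}$, and favor $B$ otherwise. By Claim~\ref{cl:exponents}, at each level either $\alpha_j=\beta_j=\gamma$ or $x_j+y_j\le2\gamma-1/2$. In both cases,
\[
\max\Bigl\{\alpha_j,\ \frac{x_j+y_j}2\Bigr\}\le\gamma-\frac{\gamma-\alpha_j}{4\gamma}.
\]
Suppose that $X_M\ge Y_M$. Let $k\ge0$ be the least index such that $X_j\ge Y_j$ for all $j\ge k$. Then $X_k\le Y_k+d\eps$, and $A$ is favored at all levels after $k$. Therefore
\[
Y_M\le X_M\le d\eps+\sum_{j\le k}w_j\frac{x_j+y_j}2+\sum_{j>k}w_j\alpha_j\le\gamma-\frac{\eta}{16\gamma}+d\eps .
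\]
If $Y_M>X_M$, the same argument with $\beta_j$ in place of $\alpha_j$ gives the same bound. Lemma~\ref{lem:finish} again gives $e(G)=O(tnL^\gamma)$.
\end{proof}

\subsection{From $(a,b)$-graphs to simple direction vectors}\label{sec:simple}

\begin{proposition}\label{prop:simple}
If $\vF$ is simple and $n\ge t\ge2$, then $z_d^{\vF}(n;t)=O_{r,d}\bigl(tn^{r-1}\Lambda(n/t)^{\gamma(\vF)}\bigr)$.
\end{proposition}

Put $\gamma=\gamma(\vF)$. In each coordinate, one family has points and all others have intervals. As before, we may assume that all points and endpoints are distinct. The hypergraph is then defined by $\nu=2d(r-1)$ inequalities. Those between $\cB_j$ and $\cB_k$ define an $(a_j,a_k)$-graph. If $a_j$ or $a_k$ is zero, we raise it to $1$ by adding a coordinate in which all pairs intersect. Proposition~\ref{prop:graphs} then applies to this graph with an exponent that is at most $\gamma$.

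The following lemma, proved in Appendix~\ref{app:sample}, reduces the problem to small $t$. The \emph{density} of an $r$-partite hypergraph is its number of edges divided by the product of its part sizes.

\begin{lemma}\label{lem:sample}
Let $\cH$ be a $\Kr$-free hypergraph with parts of size $n$ that is defined by $\nu$ inequalities. Suppose that $x=n/t$ is sufficiently large in terms of $r$ and $\nu$, and that $t\ge\log x$. Put $n'=\lceil x\log x\rceil$ and $t'=\lceil12(\nu+2)\log x\rceil$. Then $\cH$ has a $K^{(r)}_{t',\dots,t'}$-free induced subhypergraph with parts of size $n'$ whose density is at least that of $\cH$ minus $1/x$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
It suffices to prove
\begin{equation}\label{eq:smallt}
z_d^{\vF}(n;t)=O\bigl(tn^{r-1}\Lambda(n)^\gamma\bigr)\qquad\text{for }t=O(\log n).
\end{equation}
Indeed, put $x=n/t$. If $x$ is bounded, the trivial bound $n^r$ suffices. If $t<\log x$, then~\eqref{eq:smallt} applies and $\Lambda(n)=O(\Lambda(x))$. Otherwise Lemma~\ref{lem:sample} and~\eqref{eq:smallt} bound the density by $O(t'\Lambda(n')^\gamma/n')+1/x=O(\Lambda(x)^\gamma/x)$, as required.

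To prove~\eqref{eq:smallt}, let $R=2(\nu+1)(\nu+2)$. We may assume that $n=q^R$ for a large integer $q$. Put $m=q^{\nu+1}$. Then $2^\nu t\le q$ and $t\le\log^2m$. Write $z(\vn)$ for the largest number of edges of a $\Kr$-free $\vF$-family with $|\cB_j|\le n_j$. All entries of $\vn$ below are powers of $q$ between $m$ and $n$.

\begin{claim}\label{cl:twosmall}
If $n_1=n_2=m$ and $n_j\ge q^{R/2}$ for all $j\ge3$, then $z(\vn)=O\bigl(t\Lambda(n)^\gamma n_2\cdots n_r\bigr)$. The same holds after any permutation of the parts.
\end{claim}

\begin{proof}
For each inequality between parts $j,k\ge3$, cut the line into at most $2m$ intervals, each containing at most $n_j/m$ values of $\cB_j$ and at most $n_k/m$ values of $\cB_k$. For each inequality between a part $j\ge3$ and a part $k\le2$, cut the line at the values of $\cB_k$. Sort each $\cB_j$ with $j\ge3$ into at most $(2m)^\nu$ classes, according to the intervals containing its values.

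Call a tuple $(v_3,\dots,v_r)$ \emph{bad} if some $v_j$ lies in a class with fewer than $t$ vertices, or if two of its members have values in the same interval for an inequality between them. Since $t(2m)^\nu\le m^{\nu+1}\le n_j/m$, there are $O(n_3\cdots n_r/m)$ bad tuples. Each lies in at most $m^2$ edges, so their contribution is acceptable.

Now fix a tuple that is not bad. The pairs $(v_1,v_2)$ completing it to an edge form an induced subgraph of the $(a_1,a_2)$-graph between $\cB_1$ and $\cB_2$. These pairs also complete every tuple obtained by replacing the $v_j$ by vertices of the same classes. Each class has at least $t$ vertices, so the subgraph is $K_{t,t}$-free. By Proposition~\ref{prop:graphs}, it has $O(tm\Lambda(n)^\gamma)$ edges. Summing over the tuples proves the claim.
\end{proof}

Next we derive a recurrence, valid when all $n_j$ exceed $m$. For each inequality, say between parts $j$ and $k$, cut the line into at most $2q$ intervals, each containing at most $n_j/q$ values of $\cB_j$ and at most $n_k/q$ values of $\cB_k$. Sort each part into at most $(2q)^\nu$ classes, according to the intervals containing its values.

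Suppose that an edge has its two values in different intervals for every inequality. Then the classes of its vertices span a complete subhypergraph, so one of them has fewer than $t$ vertices. In each part, the classes of this size contain at most $t(2q)^\nu\le m$ vertices in total. Every other edge has two values in a common interval. It follows that
\begin{equation}\label{eq:rec}
z(\vn)\le\sum_jz(\vn^{\,j})+2q\nu\sum_{j<k}z(\vn^{\,jk}),
\end{equation}
where $\vn^{\,j}$ is obtained by replacing $n_j$ by $m$, and $\vn^{\,jk}$ by dividing $n_j$ and $n_k$ by $q$.

Start from $(n,\dots,n)$ and apply~\eqref{eq:rec} until every term has an entry equal to $m$. This gives $O(1)$ terms of the form $O(q^p)\,z(\vn)$, where $p$ is the number of division steps. Consider one term and relabel the parts so that $n_1=m$. For $j\ge2$ we have $n_j=q^{R-p_j}$, where $p_j$ counts the division steps involving part $j$. Each step involves two parts, so $p_2+\dots+p_r\ge p$.

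If this inequality is strict, then Lemma~\ref{lem:crude} gives
\[
q^pz(\vn)=O\bigl(q^p(\log n)^\nu\,tn_2\cdots n_r\bigr)=O\bigl(q^{-1}(\log n)^\nu\,tn^{r-1}\bigr)=O(tn^{r-1}).
\]
Otherwise every division step involves part $1$, and so $p_2+\dots+p_r=p\le R$. After relabeling, $p_j\le R/2$ for all $j\ge3$. Split $\cB_2$ into $n_2/m$ sets of size at most $m$ and apply Claim~\ref{cl:twosmall} to each. This gives
\[
q^pz(\vn)=O\bigl(q^p\,t\Lambda(n)^\gamma n_2\cdots n_r\bigr)=O\bigl(tn^{r-1}\Lambda(n)^\gamma\bigr),
\]
which proves~\eqref{eq:smallt}.
\end{proof}

A similar distinction, between subdivisions that all involve one part and those that do not, appears in~\cite[Section~4.2]{CDLSW}.

\subsection{From simple direction vectors to the general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the induction below we allow $d=0$. In that case the hypergraph is complete and has at most $g_t(\vn)$ edges.

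Suppose first that no coordinate is missing from two of the sets $F_j$. Since $c+a_j\le\gamma+1$ for all $j$, we have $d\le r(\gamma+1)$. Assign each of the $c$ coordinates in $F_1\cap\dots\cap F_r$ to one of the families. In each such coordinate, replace the sides of the assigned family by their left endpoints. The result is a subhypergraph of $\cH$ with a simple direction vector $\vF'$. The numbers $a_j$ have increased by $c$ in total, so $\gamma(\vF')\le\gamma$. If some intervals have a common point, then they all contain their largest left endpoint. Hence the $r^c$ subhypergraphs obtained in this way cover $\cH$. By Proposition~\ref{prop:simple},
\[
z_d^{\vF}(m;t)=O_{r,\gamma}\bigl(tm^{r-1}\Lambda(n/t)^\gamma\bigr)\qquad(t\le m\le n).
\]
Now let $m=\min_jn_j$. If $m<t$, then $e(\cH)\le g_t(\vn)$. Otherwise, split each $\cB_j$ into at most $2n_j/m$ sets of size at most $m$, and apply the last bound to every choice of one set from each family. Since $tn_1\cdots n_r/m\le g_t(\vn)$, this proves the theorem in the present case.

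Finally, suppose that coordinate $i$ is missing from both $F_j$ and $F_k$, where $j\ne k$. We use the slicing argument of~\cite[Section~4.4]{CDLSW}. Every edge has its intersection in a hyperplane $\{x_i=\theta\}$. The boxes meeting this hyperplane give a $\Kr$-free family in $\R^{d-1}$. Its direction vector is obtained by deleting coordinate $i$, which changes none of $c,a_1,\dots,a_r$. Distinct hyperplanes meet disjoint subsets of $\cB_j$ and disjoint subsets of $\cB_k$. By induction on $d$ and~\eqref{eq:super}, the bound holds with the same constant.
\end{proof}

Since $g_t(n,\dots,n)=rtn^{r-1}$, this completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

A single inequality can be represented by points on either side of a bipartite graph and long intervals on the other side. A graph defined by $k\ge2$ inequalities is therefore a $(\lceil k/2\rceil,\lfloor k/2\rfloor)$-graph, and Theorem~\ref{thm:main} has the following consequence.

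\begin{corollary}\label{cor:ferrers}
Let $k\ge2$ and $n\ge t\ge2$. A $K_{t,t}$-free bipartite graph of Ferrers dimension at most $k$ with $n$ vertices on each side has $O_k\bigl(tn\Lambda(n/t)^{\lceil k/2\rceil+\lfloor k/4\rfloor-1}\bigr)$ edges.
\end{corollary}

For $k\ge10$, this exponent is smaller than the exponent $k-3$ of~\cite{COZ}. We do not claim that it is optimal. Points and boxes in $\R^{\lfloor k/2\rfloor}$ give the lower bound $\lfloor k/2\rfloor-1$. This is also the exponent that Proposition~\ref{prop:zoom} attains on the favored side, but we have not attained it on both sides at once.

\begin{question}
For $k\ge4$, does every $K_{t,t}$-free bipartite graph of Ferrers dimension $k$ on $n$ vertices have $O_k\bigl(tn\Lambda(n)^{\lfloor k/2\rfloor-1}\bigr)$ edges?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCSTT} A.~Basit, A.~Chernikov, S.~Starchenko, T.~Tao, and C.-M.~Tran. Zarankiewicz's problem for semilinear hypergraphs. \emph{Forum Math. Sigma}, 9:e59, 2021.

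\bibitem{COZ} P.~Chalermsook, L.~Orgo, and M.~Zarsav. On geometric bipartite graphs with asymptotically smallest Zarankiewicz numbers. In \emph{Graph Drawing and Network Visualization}, LIPIcs 357, Art.~21, 2025. arXiv:2510.20737.

\bibitem{CH} T.~M.~Chan and S.~Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. \emph{Discrete Comput. Geom.}, 73:466--489, 2025.

\bibitem{CKS} T.~M.~Chan, C.~Keller, and S.~Smorodinsky. On Zarankiewicz's problem for intersection hypergraphs of geometric objects. arXiv:2412.06490. Preliminary version in \emph{Symposium on Computational Geometry}, LIPIcs 332, Art.~33, 2025.

\bibitem{CDLSW} T.-W.~Chao, Z.~Dong, H.~Liu, X.~Shu, and S.~Wang. A dichotomy for hypergraph Zarankiewicz problems on axis-parallel boxes. arXiv:2604.20815, 2026.

\bibitem{Ch} B.~Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM}, 37:200--212, 1990.

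\bibitem{E} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{FP} J.~Fox and J.~Pach. A separator theorem for string graphs and its applications. \emph{Combin. Probab. Comput.}, 19:371--390, 2010.

\bibitem{GMMTY} H.~Gou, M.~Mirabi, M.~Mittal, C.-M.~Tran, and Z.~Yang. Almost-linear Zarankiewicz bounds in $1$-semi-equational theories. arXiv:2608.25464, 2026.

\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{KS} C.~Keller and S.~Smorodinsky. Zarankiewicz's problem via $\epsilon$-$t$-nets. In \emph{Symposium on Computational Geometry}, LIPIcs 293, Art.~66, 2024.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{M} J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete Comput. Geom.}, 8:315--334, 1992.

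\bibitem{T} I.~Tomon. Coloring lines and Delaunay graphs with respect to boxes. \emph{Random Structures Algorithms}, 64:645--662, 2024.

\bibitem{TZ} I.~Tomon and D.~Zakharov. Tur\'an-type results for intersection graphs of boxes. \emph{Combin. Probab. Comput.}, 30:982--987, 2021.

\bibitem{Z} K.~Zarankiewicz. Problem 101. \emph{Colloq. Math.}, 2:301, 1951.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

This is a standard sampling argument in the style of~\cite{HW}. Let $V_1,\dots,V_r$ be the parts of $\cH$. Choosing a threshold $\theta$ for each inequality $\varphi(u)<\psi(v)$ determines a subset of each part: we keep the vertices that satisfy all the relevant conditions $\varphi(u)<\theta$ or $\theta<\psi(v)$. Call these subsets \emph{orthants}. The $r$ orthants given by one choice of thresholds span a complete subhypergraph, so one of them has fewer than $t$ vertices.

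Suppose that nonempty sets $W_j\subseteq V_j$ span a complete subhypergraph. Then we can choose the thresholds so that each $W_j$ lies in its orthant. Hence some $W_j$ lies in an orthant with fewer than $t$ vertices.

For each inequality involving $V_j$, order $V_j$ by value and cut it into $\lceil x\rceil$ consecutive blocks of at most $t$ vertices. Rounding a threshold outward to a block boundary adds at most $t$ vertices to an orthant. So there is a fixed collection of at most $r(x+2)^\nu$ sets, each contained in one part and of size at most $(\nu+1)t$, such that every orthant with fewer than $t$ vertices lies in one of them.

Since $t\ge\log x$, we have $n'\le n$. Choose a uniformly random $n'$-element subset of each part. A given set of the collection contains at least $t'$ chosen vertices with probability at most
\[
\binom{(\nu+1)t}{t'}\Bigl(\frac{n'}{n}\Bigr)^{t'}\le\Bigl(\frac{e(\nu+1)n'}{xt'}\Bigr)^{t'}\le2^{-t'}\le x^{-12(\nu+2)}.
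\]
For large $x$, the probability that this happens for some set of the collection is at most $1/x$. If it happens for no set, then the sample is $K^{(r)}_{t',\dots,t'}$-free. The expected density of the sample equals the density of $\cH$, and the failing outcomes contribute at most $1/x$ to this expectation. Some outcome therefore has both required properties. \qed

\end{document}
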